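\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\P{\mathfrak{P}_n}
\def\R{{\mathbb R}}
\def\K{{\mathcal K}_n}
\def\X{{\mathcal X}}
\def\D{{\mathcal D}}
\def\L{\Lambda}
\def\eps{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Gr\"unbaum's problem for dual affine invariant points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a proper affine invariant point and let $C^z$ be the polar of a convex body $C$ with respect to $z$. Meyer, Sch\"utt and Werner showed that the equation $p(C^z)=z$ always has a solution, that it may have several, and that $p$ has a dual exactly when the solution is unique for all $C$.
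\par
We prove that there is always a solution in a region $\Sigma(C)$ cut out by the projective symmetries of $C$. This is optimal for every $C$: the set $\Sigma(C)$ is precisely the set of values at $C$ of the affine invariant points that have a dual. If $C$ is not projectively equivalent to its polars, self-dual points already give all these values.
\par
Finally, the solution is unique for all $p$ if and only if $C$ is projectively homogeneous, while in dimension at least two the solutions generically form a Cantor set.
\end{abstract}

\section{Introduction.}

Polarity is one of the basic operations of convex geometry, and it requires the choice of a center. The centers that are compatible with affine geometry are the {\em affine invariant points} of Gr\"unbaum \cite{Gr}. These are the continuous maps $p$ from the set $\K$ of convex bodies in $\R^n$ to $\R^n$ that commute with all invertible affine maps. Such a map is {\em proper} if $p(K)$ is always an interior point of $K$.
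\par
Gr\"unbaum asked for the set of values that affine invariant points take at a given body $C$. After work of Kuchment \cite{Ku}, of Meyer, Sch\"utt and Werner \cite{MSW1} and of Iurchenko \cite{Iu}, the problem was solved by Mordhorst \cite{Mo}, with a second proof by Jonard-P\'erez \cite{JP}. The answer is the set of points fixed by the group $H(C)$ of affine symmetries of $C$.
\par
In \cite{MSW2}, Meyer, Sch\"utt and Werner called $q$ a {\em dual} of a proper point $p$ if $q(K^{p(K)})=p(K)$ for all $K$. The centroid and the Santal\'o point form a dual pair, and so do the centers of the John and L\"owner ellipsoids. The main results of \cite{MSW2} concern the set
$$Z_p(C)=\{z\in\inte(C):\ p(C^z)=z\}.$$
It is never empty, and $p$ has a dual if and only if it is a single point for all $C$. For $n\ge2$ there is a $p$ for which it has more than one point when $C$ is the cross-polytope. Mordhorst \cite{Mo} strengthened the last result by showing that the points without a dual contain an open dense set.
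\par
Where do the solutions lie, and which values are left for the rare points that do have a dual? It turns out that the affine symmetries do not decide this. Let $G(C)$ be the group of {\em projective} symmetries of $C$. Consider the interior points of $C$ whose stabilizer in $G(C)$ is exactly $H(C)$, and let $\Sigma(C)$ be the connected component of the Santal\'o point in this set. We show in Theorems \ref{T1} and \ref{T2} that, for every convex body $C$ and every proper $p$,
$$Z_p(C)\cap\Sigma(C)\neq\emptyset
\qquad\hbox{and}\qquad
\{q(C):\ q\hbox{ has a dual}\}=\Sigma(C).$$
The first statement sharpens the existence theorem of \cite{MSW2}. The second shows that the first cannot be improved for any $C$, and it solves Gr\"unbaum's problem for points with a dual. For a quadrilateral without affine symmetry, for instance, every interior point is the value of a proper affine invariant point, but those with a dual fill just one of eight triangles.
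\par
Can a point be its own dual? Theorem \ref{T3} shows that it can, and that the values of self-dual points fill $\Sigma(C)$ whenever $C$ is not projectively equivalent to its polars.
\par
We then turn to non-uniqueness. Theorem \ref{T4} characterizes the compact sets that can consist of solutions, and shows that uniqueness for all $p$ holds exactly for the projectively homogeneous bodies. Theorem \ref{T5} extends Mordhorst's result from two solutions to any finite number and, generically, to a Cantor set of solutions.
\par
Two finer questions are not settled here. We do not determine the values of self-dual points at all bodies that are projectively equivalent to their polars. And we list all possible sets $Z_p(C)$ exactly only when $G(C)=H(C)$ or $C$ is homogeneous. Examples show that in both questions the simplest answer is false in general.
\par
Several tools are borrowed. The extension method of Section \ref{background} is that of \cite{Ku,Mo,JP}. The use of cones to study the centroid under projective maps goes back to Vinberg \cite{Vi}, see also \cite{Iz}, and Lemma \ref{proper} is due to Benz\'ecri \cite{Be}. Our degree argument replaces the use of Brouwer's theorem in \cite{MSW2}. The first self-dual point comes from the known duality of the Cheng--Yau potential \cite{CY,Gi,Hi}.
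\par
Section \ref{cones} contains the main construction, a group of projectively invariant deformations that acts on the points with a dual. The theorems are stated and proved in Section \ref{main}. Section \ref{example} gives the examples.

\section{Notation and background material.}\label{background}

The set $\K$ carries the Hausdorff metric. For $z\in\inte(K)$ we put $K^z=(K-z)^\circ+z$. If $0\in\inte(K)$, then $\|\cdot\|_K$ is the gauge of $K$. We write $\P$ for the set of affine invariant points, $g$ for the centroid and $s$ for the Santal\'o point; $g$ and $s$ are dual to each other. When the body $C$ is fixed, we abbreviate
$$L_z=(C-z)^\circ,\qquad \Psi_p(z)=p(L_z)\qquad (z\in\inte(C)).$$
Thus $Z_p(C)$ is the zero set of $\Psi_p$. The following is contained in Theorems 1 and 3 and Lemmas 2 and 3 of \cite{MSW2}.

\begin{thmA}
Let $p\in\P$ be proper. Then $Z_p(C)\ne\emptyset$ for all $C\in\K$, and $p$ has a dual if and only if every $Z_p(C)$ is a single point. In this case the dual $p^\circ$ is unique and proper, $p^{\circ\circ}=p$, and $Z_p(C)=\{p^\circ(C)\}$.
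\end{thmA}

We call $p$ {\em self-dual} if $p^\circ=p$. Let $\mathcal I\subset\K$ be the compact set of bodies with centroid $0$ and covariance matrix the identity. The affine map $N_K(x)={\rm Cov}(K)^{-1/2}(x-g(K))$ depends continuously on $K$ and sends $K$ to a member of $\mathcal I$. Every affine map between members of $\mathcal I$ is orthogonal. Put
$$\dist(p,q)=\sup_K\|p(K)-q(K)\|_{K-K},\qquad
\alpha(p)=\sup_K\|p(K)-g(K)\|_{K-g(K)}.$$
Both suprema are attained on $\mathcal I$. The metric $\dist$ is complete and is equivalent to the one used in \cite{MSW1,Mo}. A point $p$ is proper if and only if $\alpha(p)<1$. The classical inclusion $g(K)-K\subset n(K-g(K))$ gives
\begin{equation}\label{KK}
K-K\subset(n+1)(K-g(K)),\qquad \alpha(p)\le\alpha(q)+(n+1)\dist(p,q).
\end{equation}
So the set $\mathcal P$ of proper points is open in $\P$.

\begin{lemma}\label{deep}
Let $\alpha(p)\le\alpha<1$ and $\beta=\frac{n+1}{1-\alpha}$. Then $Z_p(C)$ is contained in
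$$D_\alpha(C)=\{z:\ C-C\subset(1+\beta)(C-z)\},$$
which is a compact subset of $\inte(C)$.
\end{lemma}

\noindent{\bf Proof.} Let $z\in Z_p(C)$ and $K=L_z$. Then $-g(K)\in\alpha(K-g(K))$, so that $(1-\alpha)(K-g(K))\subset K$. By (\ref{KK}), $-K\subset K-K\subset\beta K$. Passing to polars, $z-C\subset\beta(C-z)$. Now add $C-z$ to both sides. $\Box$

\begin{lemma}\label{ext}
Let $D$ be a compact metric space, and let $z\mapsto M_z\in\K$ and $z\mapsto y_z\in\R^n$ be continuous on $D$. Suppose that every affine $T$ with $T(M_z)=M_{z'}$ satisfies $T(y_z)=y_{z'}$. Then there is $p\in\P$ with $p(M_z)=y_z$ for all $z\in D$. Either one of the following can be required in addition.
\par
(i) $\alpha(p)\le\alpha$, if $\alpha>0$ and $\|y_z-g(M_z)\|_{M_z-g(M_z)}\le\alpha$ on $D$.
\par
(ii) $\dist(p,q)\le\eps$, if $q\in\P$, $\eps>0$ and $\|y_z-q(M_z)\|_{M_z-M_z}\le\eps$ on $D$.
\end{lemma}

\noindent{\bf Proof.} The pairs $(UN_{M_z}M_z,\,UN_{M_z}y_z)$ with $U\in O(n)$ and $z\in D$ form a compact subset of $\mathcal I\times\R^n$. By hypothesis it is the graph of a function. This function is therefore continuous, and it commutes with $O(n)$. Extend it to $\mathcal I$ by Tietze's theorem and average over $O(n)$. We get an $O(n)$-equivariant continuous extension $f$, and $p(K)=N_K^{-1}f(N_KK)$ is as required. For (i), replace $p(K)$ by
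$$g(K)+\frac{p(K)-g(K)}{\max\{1,\ \alpha^{-1}\|p(K)-g(K)\|_{K-g(K)}\}}.$$
For (ii), do the same with $q(K)$, $\eps$ and $\|\cdot\|_{K-K}$. $\Box$

\section{Cones and projective deformations.}\label{cones}

\subsection{Affine invariant points on cones.}

Let $\mathcal C$ be the set of nonempty open convex cones in $\R^{n+1}$ whose closure contains no line. We give it the Hausdorff metric of the sets $\overline\L\cap B_2^{n+1}$. The set $\X=\{(\L,x):\L\in\mathcal C,\ x\in\L\}$ is open in $\mathcal C\times\R^{n+1}$ and locally compact. The dual cone
$$\L^*=\{\xi:\ \langle\xi,x\rangle>0\hbox{ for all }x\in\overline\L\setminus\{0\}\}$$
depends continuously on $\L$. One has $\L^{**}=\L$ and $(A\L)^*=A^{-\top}\L^*$ for $A\in GL(n+1)$.
\par
We write $e=e_{n+1}$ and $\hat y=(y,1)$ for $y\in\R^n$. For $K\in\K$ let $\L(K)=\{t\hat y: t>0,\ y\in\inte(K)\}$. For $\xi\in\L^*$, the section $\L[\xi]=\{x\in\overline\L:\langle\xi,x\rangle=1\}$ is an $n$-dimensional convex body. In particular $\L(K)[e]=K\times\{1\}$. Every pair $(\L,\xi)$ has the form $(A\L(K),A^{-\top}e)$.
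\par
A proper $p\in\P$ can be evaluated at any section, and we put $p_\L(\xi)=p(\L[\xi])$. This gives maps $p_\L:\L^*\to\L$, jointly continuous in $(\L,\xi)$, with $\langle\xi,p_\L(\xi)\rangle=1$ and
\begin{equation}\label{equiv}
p_{A\L}(A^{-\top}\xi)=A\,p_\L(\xi),\qquad A\in GL(n+1).
\end{equation}
Conversely, a jointly continuous family $f_\L:\L^*\to\L$ that satisfies (\ref{equiv}) {\em defines} a proper point $p$: let $p(K)$ be the point $y$ for which $f_{\L(K)}(e)$ is a positive multiple of $\hat y$. Then $p_\L(\xi)=f_\L(\xi)/\langle\xi,f_\L(\xi)\rangle$.
\par
Let $\L=\L(C)$ and $z\in\inte(C)$. The affine map $w\mapsto(-w,1+\langle w,z\rangle)$ sends $L_z$ onto $\L^*[\hat z]$ and $0$ to $e$. Hence
\begin{equation}\label{dict}
p_{\L^*}(\hat z)=\big(-\Psi_p(z),\ 1+\langle\Psi_p(z),z\rangle\big),
\end{equation}
and $z\in Z_p(C)$ if and only if $p_{\L^*}(\hat z)=e$. Together with (\ref{equiv}) this shows, for proper $p$ and $q$, that
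\begin{equation}\label{dual}
q\hbox{ is the dual of }p\iff q_{\L^*}\circ p_\L={\rm id}\ \hbox{ for all }\L\in\mathcal C.
\end{equation}
It also shows that $C$ is projectively equivalent to its polars if and only if $\L(C)^*$ is a linear image of $\L(C)$.
\par
Let $G(C)$ be the group of projective transformations that map $C$ onto itself. Its elements are induced by the linear automorphisms of $\L(C)$. The affine ones form a compact subgroup $H(C)$, whose set of fixed points in $\R^n$ is the affine subspace $\Fix H(C)$.

\begin{lemma}\label{sym}
Let $C\in\K$.
\par
(i) For $z,z'\in\inte(C)$, the affine maps $T$ with $T(L_z)=L_{z'}$ correspond bijectively to the $\gamma\in G(C)$ with $\gamma z=z'$. One has $T(0)=0$ if and only if $\gamma\in H(C)$.
\par
(ii) Let $p$ be proper, $z\in Z_p(C)$ and $\gamma\in G(C)$. Then $\gamma z\in Z_p(C)$ if and only if $\gamma\in H(C)$.
\end{lemma}

\noindent{\bf Proof.} (i) Each such $\gamma$ is induced by a unique automorphism $A$ of $\L=\L(C)$ with $A\hat z=\hat z'$. The maps $A^{-\top}$ obtained in this way are the linear maps that send $\L^*[\hat z]$ onto $\L^*[\hat z']$. Every affine map between these two sections extends to exactly one such linear map. The condition $T(0)=0$ becomes $A^\top e=e$. On the other hand, $\gamma$ is affine if and only if $A^\top e$ is a multiple of $e$, and the factor is then $\langle e,A\hat z\rangle=1$.
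\par
(ii) With $T$ as in (i), $p(L_{\gamma z})=T(p(L_z))=T(0)$. $\Box$

\begin{definition}
Let $S(C)$ be the set of $z\in\inte(C)$ whose stabilizer in $G(C)$ equals $H(C)$. Let $\Sigma(C)$ be the connected component of $S(C)$ that contains $s(C)$.
\end{definition}

This makes sense because, by Lemma \ref{sym}(ii),
\begin{equation}\label{inS}
Z_p(C)\cap\Fix H(C)\subset S(C)\qquad\hbox{for every proper }p,
\end{equation}
and $s(C)\in Z_g(C)\cap\Fix H(C)$.

\subsection{The group of deformations.}

\begin{definition}
A projective deformation is a family $h$ of homeomorphisms $h_\L:\L\to\L$, $\L\in\mathcal C$, such that $h_\L(x)$ and $h_\L^{-1}(x)$ are continuous on $\X$ and
$$h_{A\L}(Ax)=A\,h_\L(x),\qquad A\in GL(n+1).$$
These families form a group $\D$.
\end{definition}

Taking $A$ scalar, we see that $h_\L$ is positively homogeneous. So $h_{\L(C)}$ induces a homeomorphism $h_C$ of $\inte(C)$, which commutes with $G(C)$.

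\begin{lemma}\label{act}
Suppose that $p$ has a dual, and let $h,k\in\D$. Then the families
$$h_\L\circ p_\L\circ k_{\L^*}^{-1}\qquad\hbox{and}\qquad k_\L\circ p^\circ_\L\circ h_{\L^*}^{-1}$$
define proper affine invariant points $q$ and $r$, and $r=q^\circ$. In particular, $q$ is self-dual if $p$ is self-dual and $h=k$.
\end{lemma}

\noindent{\bf Proof.} Both families are continuous and satisfy (\ref{equiv}). By (\ref{dual}),
$$\big(k_{\L^*}\circ p^\circ_{\L^*}\circ h_\L^{-1}\big)\circ\big(h_\L\circ p_\L\circ k_{\L^*}^{-1}\big)={\rm id}.$$
All these maps send rays to rays, so $r_{\L^*}(q_\L(\xi))$ is a positive multiple of $\xi$. The two vectors have scalar product $1$ with $q_\L(\xi)$, hence they are equal. $\Box$

\begin{remark}
Every point $p$ with a dual arises in this way from the Santal\'o point. Indeed, $h_\L=p_\L\circ g_{\L^*}$ is a deformation with inverse $s_\L\circ p^\circ_{\L^*}$, and $p_\L=h_\L\circ s_\L$.
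\end{remark}

We now show that deformations exist in abundance.

\begin{lemma}\label{proper}
The action of $GL(n+1)$ on $\X$ is proper. In particular its orbits are closed, and $G(C)$ acts properly on $\inte(C)$.
\end{lemma}

\noindent{\bf Proof.} Put $I(\L,x)=(\L-x)\cap(x-\L)$. For a compact set $Q\subset\X$ there are $0<r<R$ such that $rB_2^{n+1}\subset I(\L,x)\subset RB_2^{n+1}$ on $Q$. Moreover $I(A\L,Ax)=A\,I(\L,x)$. So if $A$ maps a point of $Q$ into $Q$, then $\|A\|$ and $\|A^{-1}\|$ are at most $R/r$. $\Box$

\medskip
For a set $E\subset\X$, let $\D_E$ be the subgroup of those $h$ with $h_\L(x)=x$ for all $(\L,x)\in E$.

\begin{lemma}\label{local}
Let $(\L_0,x_0)\in\X$, let $\Gamma\subset GL(n+1)$ be its stabilizer, and let $V$ be the space of vectors fixed by $\Gamma$. Let $E$ be empty, or an orbit in $\X$ that does not contain $(\L_0,x_0)$. Then $\{h_{\L_0}(x_0):h\in\D_E\}$ is a neighborhood of $x_0$ in $V$.
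\end{lemma}

\noindent{\bf Proof.} Every $h_{\L_0}$ commutes with $\Gamma$, so it preserves $V\cap\L_0$. By Lemma \ref{proper} there is a compact neighborhood $U\subset\X$ of $(\L_0,x_0)$, disjoint from $E$, and so small that
\begin{equation}\label{small}
(A\L_0,Ax_0)\in U\ \Longrightarrow\ |A^{-1}v-v|\le\tfrac12|v|\quad\hbox{for all }v\in V.
\end{equation}
Choose $\omega(\L,x)=a(\L)b(x)\ge0$, supported in $U$ and positive at $(\L_0,x_0)$, with $a$ continuous and $b$ smooth. Let $dA$ be a right Haar measure on $GL(n+1)$. For $v\in V$ put
$$W(\L,x)=\int\omega(A\L,Ax)\,dA,\qquad
X_v(\L,x)=\frac1{1+W(\L,x)}\int\omega(A\L,Ax)\,A^{-1}v\,dA.$$
When $(\L,x)$ stays in a compact set, the integration is over a fixed compact set, again by Lemma \ref{proper}. Hence $X_v$ is smooth in $x$, and $X_v$ and its derivatives in $x$ are continuous on $\X$. A change of variables gives
\begin{equation}\label{Xeq}
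X_v(B\L,Bx)=B\,X_v(\L,x),\qquad B\in GL(n+1).
\end{equation}
Also $X_v=0$ on $E$.
\par
We claim that the vector field $X_v(\L,\cdot)$ on $\L$ is complete. By compactness there is $M>0$ with $My\pm v\in\L'$ for all $(\L',y)\in U$. So $Mx\pm A^{-1}v\in\L$ whenever $\omega(A\L,Ax)\neq0$, and by convexity $Mx\pm X_v(\L,x)\in\L$. Along an integral curve $x(t)$, and for every $\xi\in\L^*$, we get $|\frac{d}{dt}\langle\xi,x(t)\rangle|\le M\langle\xi,x(t)\rangle$. Therefore, for $|t|\le T$,
$$x(t)\in\big(e^{-MT}x(0)+\overline\L\big)\cap\big(e^{MT}x(0)-\overline\L\big).$$
This is a compact subset of $\L$, which proves the claim.
\par
Let $h^{v,t}_\L$ be the flow. It is continuous in $(\L,x)$ by continuous dependence on parameters, and it is equivariant by (\ref{Xeq}) and uniqueness of solutions. Thus $h^{v,t}\in\D_E$.
\par
By (\ref{Xeq}), the linear map $v\mapsto X_v(\L_0,x_0)$ sends $V$ into $V$. It is injective by (\ref{small}), since $W(\L_0,x_0)>0$. So if $v_1,\dots,v_d$ is a basis of $V$, the smooth map
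$$(t_1,\dots,t_d)\mapsto h^{v_1,t_1}_{\L_0}\circ\dots\circ h^{v_d,t_d}_{\L_0}(x_0)\in V$$
has an invertible derivative at $0$. The inverse function theorem finishes the proof. $\Box$

\begin{proposition}\label{trans}
The sets $S(C)$ and $\Sigma(C)$ are open in $\Fix H(C)$. For any $z,z'\in\Sigma(C)$ there is $h\in\D$ with $h_C(z)=z'$. If $C$ is not projectively equivalent to its polars, one can also require $h_{\L(C)^*}(e)=e$.
\end{proposition}

\noindent{\bf Proof.} If $C$ is not projectively equivalent to its polars, let $E$ be the orbit of $(\L(C)^*,e)$. It contains no pair $(\L(C),x)$. Otherwise let $E=\emptyset$.
\par
Let $z\in S(C)$. The stabilizer of $(\L(C),\hat z)$ consists of the matrices of the affine maps in $H(C)$. Its space of fixed vectors is spanned by the $\hat y$ with $y\in\Fix H(C)$. By Lemma \ref{local}, the orbit $\{h_C(z):h\in\D_E\}$ contains a neighborhood of $z$ in $\Fix H(C)$. This orbit lies in $S(C)$, because $h_C$ is a bijection that commutes with $G(C)$. So $S(C)$ is open in $\Fix H(C)$ and is partitioned into open orbits. Each of its components is then open and lies in one orbit. $\Box$

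\subsection{A self-dual point.}

We use the following result on the canonical potential of a cone. Existence is due to Cheng and Yau \cite{CY}, see \cite{Fo} for an exposition. The duality statement is in \cite{Hi}; it is the analytic form of the duality of hyperbolic affine spheres \cite{Gi}.

\begin{thmB}
For every $\L\in\mathcal C$ there is a unique smooth convex function $F_\L$ on $\L$ that satisfies $\det D^2F_\L=e^{2F_\L}$ and tends to $+\infty$ at $\partial\L$. One has $F_{A\L}(Ax)=F_\L(x)-\log|\det A|$. Up to an additive constant, $F_{\L^*}$ is the Legendre transform $\xi\mapsto\sup_x\big(-\langle\xi,x\rangle-F_\L(x)\big)$. In particular $-\nabla F_\L:\L\to\L^*$ and $-\nabla F_{\L^*}:\L^*\to\L$ are inverse to each other.
\end{thmB}

The function $f_K(y)=F_{\L(K)}(\hat y)$ is strictly convex on $\inte(K)$ and tends to $+\infty$ at $\partial K$. Let $c(K)$ be its minimum point.

\begin{proposition}\label{CYpoint}
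The map $c$ is a proper, self-dual affine invariant point.
\end{proposition}

\noindent{\bf Proof.} Affine invariance follows from the transformation rule, which also gives $F_\L(tx)=F_\L(x)-(n+1)\log t$.
\par
Suppose that $K\subset\inte(L)$. Then $F_{\L(K)}-F_{\L(L)}$ is constant on rays and tends to $+\infty$ at $\partial K\times\{1\}$, so it attains its minimum on $\L(K)$. At a minimum point $D^2F_{\L(K)}\ge D^2F_{\L(L)}$, and the equation shows that the minimum is nonnegative. Thus $f_L\le f_K$ on $\inte(K)$.
\par
Now let $K_j\to K$, where $0\in\inte(K)$, and let $0<\lambda<1$. For large $j$ we can compare $K_j$ with $\lambda K$ and $\lambda^{-1}K$. This gives
$$f_K(\lambda y)+n\log\lambda\le f_{K_j}(y)\le f_K(y/\lambda)-n\log\lambda,\qquad y\in\lambda\inte(K).$$
Hence $f_{K_j}\to f_K$ locally uniformly. These functions are convex and $f_K$ has a unique minimum point, so $c(K_j)\to c(K)$.
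\par
Finally, $c_\L(\xi)$ minimizes $F_\L$ on $\L[\xi]$, and $\langle\nabla F_\L(x),x\rangle=-(n+1)$. So $x=c_\L(\xi)$ if and only if $-\nabla F_\L(x)=(n+1)\xi$. By Theorem B and homogeneity this is equivalent to $-\nabla F_{\L^*}(\xi)=(n+1)x$, that is, to $\xi=c_{\L^*}(x)$. By (\ref{dual}), $c^\circ=c$. $\Box$

\section{The main theorems.}\label{main}

\begin{theorem}\label{T1}
For every proper $p\in\P$ and every $C\in\K$ there is $z\in\Sigma(C)$ with $p(C^z)=z$.
\end{theorem}

The next theorem shows that no point can be removed from $\Sigma(C)$ in this statement.

\begin{theorem}\label{T2}
For every $C\in\K$,
$$\{q(C):\ q\in\P\hbox{ has a dual}\}=\Sigma(C).$$
Consequently, for each $z\in\Sigma(C)$ there is a proper $p$ with $Z_p(C)=\{z\}$.
\end{theorem}

\begin{theorem}\label{T3}
Self-dual affine invariant points exist in every dimension. If $C\in\K$ is not projectively equivalent to its polars, then
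$$\{q(C):\ q\in\P,\ q^\circ=q\}=\Sigma(C).$$
\end{theorem}

We say that $Z\subset\inte(C)$ is {\em separated} if every $\gamma\in G(C)$ with $\gamma Z\cap Z\neq\emptyset$ belongs to $H(C)$. We say that $C$ is {\em projectively homogeneous} if $G(C)$ is transitive on $\inte(C)$.

\begin{theorem}\label{T4}
Let $C\in\K$.
\par
(i) A compact set $Z\subset\inte(C)$ is contained in $Z_p(C)$ for some proper $p$ if and only if it is separated.
\par
(ii) If $G(C)=H(C)$, then the sets $Z_p(C)$, $p$ proper, are exactly the compact $H(C)$-invariant subsets of $\inte(C)$ that meet $\Fix H(C)$.
\par
(iii) If $C$ is projectively homogeneous, then $Z_p(C)$ is a single point for every proper $p$. If it is not, the $p$ for which $Z_p(C)$ is uncountable are dense in $\mathcal P$.
\end{theorem}

\begin{theorem}\label{T5}
Let $n\ge2$.
\par
(i) If $G(C)$ is trivial and $k\ge2$, then $Z_p(C)$ has at least $k$ points for all $p$ in an open dense subset of $\mathcal P$. Such bodies $C$ are dense in $\K$.
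\par
(ii) For every $p$ in a residual subset of $\mathcal P$, the bodies $C$ for which $Z_p(C)$ is a Cantor set form a residual subset of $\K$.
\end{theorem}

\subsection{Proof of Theorem \ref{T1}.}

After an affine transformation, $s(C)=0$ and $H(C)\subset O(n)$. Then $F=\Fix H(C)$ is a linear subspace. The points $p_t=(1-t)g+tp$, $0\le t\le1$, satisfy $\alpha(p_t)\le\alpha(p)<1$. For $z\in F\cap\inte(C)$ the body $L_z$ is $H(C)$-invariant, so $\Psi_{p_t}(z)\in F$. This settles the case $F=\{0\}$, and we assume that $\dim F\ge1$.
\par
By Lemma \ref{deep}, the set
$$Y=\{(t,z)\in[0,1]\times(F\cap\inte(C)):\ \Psi_{p_t}(z)=0\}$$
is compact. By (\ref{inS}) it lies in $[0,1]\times S(C)$. A component is relatively closed, so $Y\cap([0,1]\times\Sigma(C))$ is compact as well. By Proposition \ref{trans}, $\Sigma(C)$ is open in $F$. Hence there is an open subset $U$ of $F$, with compact closure in $\Sigma(C)$, that contains all zeros of all the maps $\Psi_{p_t}$ in $\Sigma(C)$. In particular $0\in U$. The homotopy invariance of the Brouwer degree in $F$ gives
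$$\deg(\Psi_p,U,0)=\deg(\Psi_g,U,0).$$
\par
The map $x\mapsto x/(1-\langle x,z\rangle)$ sends $C^\circ$ onto $L_z$ (\cite{MSW2}, Lemma 4). Its Jacobian is $(1-\langle x,z\rangle)^{-n-1}$. Since $\int_{C^\circ}x\,dx=0$, we get for $z\neq0$
$$|L_z|\,\langle\Psi_g(z),z\rangle=\int_{C^\circ}\langle x,z\rangle\Big(\frac1{(1-\langle x,z\rangle)^{n+2}}-1\Big)dx>0.$$
So the linear homotopy from $\Psi_g$ to the identity has no zero on the boundary of $U$ in $F$. Therefore
\begin{equation}\label{deg}
\deg(\Psi_p,U,0)=1,
\end{equation}
and $\Psi_p$ has a zero in $U\subset\Sigma(C)$. $\Box$

\subsection{Proof of Theorems \ref{T2} and \ref{T3}.}

If $q$ has a dual, then $Z_{q^\circ}(C)=\{q(C)\}$ by Theorem A. By Theorem \ref{T1}, $q(C)\in\Sigma(C)$.
\par
Conversely, let $z\in\Sigma(C)$. By Proposition \ref{trans} there is $h\in\D$ with $h_C(s(C))=z$. By Lemma \ref{act}, the family $h_\L\circ s_\L$ defines a point $q$ that has a dual. It satisfies $q(C)=z$, and $p=q^\circ$ satisfies $Z_p(C)=\{z\}$. This proves Theorem \ref{T2}.
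\par
The point $c$ of Proposition \ref{CYpoint} is self-dual, so $c(C)\in\Sigma(C)$. Suppose that $C$ is not projectively equivalent to its polars, and let $z\in\Sigma(C)$. Choose $h\in\D$ with $h_C(c(C))=z$ and $h_{\L(C)^*}(e)=e$. By Lemma \ref{act}, the family $h_\L\circ c_\L\circ h_{\L^*}^{-1}$ defines a self-dual point $q$. Evaluating at $\L=\L(C)$ and $e$, we find $q(C)=h_C(c(C))=z$. The reverse inclusion is part of Theorem \ref{T2}. $\Box$

\begin{remark}
The set $\Sigma(C)$ is a neighborhood of $s(C)$ in $\Fix H(C)$. So every point of $\Fix H(C)$ equals $(1-t)s(C)+tq(C)$ for some $t\in\R$ and some $q$ with a dual. Thus Theorem \ref{T2} implies the solution of Gr\"unbaum's original problem in \cite{Mo}.
\end{remark}

\subsection{Proof of Theorem \ref{T4}.}

(i) The condition is necessary by Lemma \ref{sym}(ii). Suppose that $Z$ is compact and separated. By Lemma \ref{sym}(i), every affine map from $L_z$ onto $L_{z'}$, with $z,z'\in Z$, fixes $0$. So Lemma \ref{ext} applies with $D=Z$, $M_z=L_z$ and $y_z=0$. Since $0\in\inte(L_z)$ and $Z$ is compact, the bound in Lemma \ref{ext}(i) holds with some $\alpha<1$. The resulting point $p$ is proper, and $Z\subset Z_p(C)$.
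\par\medskip
(ii) The conditions are necessary by Lemma \ref{deep}, Lemma \ref{sym}(ii) and Theorem \ref{T1}. Let $Z$ satisfy them and let $z_0\in Z\cap\Fix H(C)$. As $G(C)=H(C)$, we have $\Sigma(C)=\Fix H(C)\cap\inte(C)$. By Theorem \ref{T2} there is a proper $q$ with $Z_q(C)=\{z_0\}$.
\par
Choose a continuous $H(C)$-invariant function $\psi:\inte(C)\to[0,1]$ that vanishes exactly on $Z$ and equals $1$ outside a compact set. Put $y_z=\psi(z)\,q(L_z)$. Then $y_z=0$ if and only if $z\in Z$. Each $y_z$ lies in $\inte(L_z)$, and $y_z=q(L_z)$ outside a compact set. So there is $0<\alpha<1$ with
$$\|y_z-g(L_z)\|_{L_z-g(L_z)}\le\alpha\qquad\hbox{for all }z\in\inte(C).$$
If $T(L_z)=L_{z'}$ with $T$ affine, then by Lemma \ref{sym}(i) $T$ is linear and $z'\in H(C)z$. Hence $T(y_z)=y_{z'}$. Apply Lemma \ref{ext}(i) on $D=D_\alpha(C)\cup Z$. We get $p$ with $\alpha(p)\le\alpha$ and $\Psi_p(z)=y_z$ on $D$. By Lemma \ref{deep}, $\Psi_p$ has no zero outside $D$. Thus $Z_p(C)=Z$.
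\par\medskip
(iii) Let $q$ be proper, and let $z_0\in Z_q(C)\cap\Sigma(C)$ be given by Theorem \ref{T1}. Suppose that $G(C)$ is transitive. Any element of $Z_q(C)$ has the form $\gamma z_0$. By Lemma \ref{sym}(ii), $\gamma\in H(C)$, and so $\gamma z_0=z_0$.
\par
Suppose that $G(C)$ is not transitive. It is a Lie group that acts smoothly and properly on $\inte(C)$. The orbit of $z_0$ is closed, hence not open, so it has codimension $m\ge1$. By the slice theorem \cite{Pa} there are arbitrarily small closed $m$-dimensional discs $Z\ni z_0$ such that $\gamma Z\cap Z\ne\emptyset$ only if $\gamma$ fixes $z_0$. As $z_0\in S(C)$, these discs are separated. Given $\eps>0$, take $Z$ so small that $\|q(L_z)\|_{L_z-L_z}\le\eps$ on $Z$. As in (i), Lemma \ref{ext}(ii) gives $p$ with $\dist(p,q)\le\eps$ and $\Psi_p=0$ on $Z$. For small $\eps$ this $p$ is proper. $\Box$

\subsection{Proof of Theorem \ref{T5}.}

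The polytopes with at least $n+4$ vertices, all of whose coordinates are algebraically independent over $\mathbb Q$, are dense in $\K$. Let $C$ be such a polytope and let $\gamma\in G(C)$. Suppose that $\gamma x=x'$ for two different vertices $x,x'$. Then $\gamma$ is determined, by rational formulas, by $n+2$ vertices other than $x,x'$ and by their images. None of these points is $x'$. So $x'=\gamma x$ is a rational function of the other vertices, which is impossible. Hence $\gamma$ fixes all vertices, and $G(C)$ is trivial.
\par
For $k\ge2$, let $\mathcal O_k$ be the set of $(p,C)\in\mathcal P\times\K$ with the following property: $Z_p(C)$ is covered by finitely many disjoint open sets of diameter less than $1/k$, and each of them contains $k$ disjoint closed balls in $\inte(C)$ on which $\Psi_p$ has a well defined nonzero degree. By (\ref{KK}) and Lemma \ref{deep}, $Z_p(C)$ is upper semicontinuous in $(p,C)$. The degree is stable under small perturbations. So $\mathcal O_k$ is open.
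\par
Let $G(C)$ be trivial and let $q\in\mathcal P$. Take $\eps>0$ with $\alpha=\alpha(q)+(n+1)\eps<1$, and a compact set $D\subset\inte(C)$ whose interior contains $D_\alpha(C)$. Then $\Psi_q$ has no zero on $\partial D$. By Sard's theorem, we can approximate $\Psi_q$ uniformly on $D$ by a smooth map $\Phi$ that has finitely many zeros in $D$, none of them on $\partial D$. Surround these zeros by disjoint open balls in $D$ of diameter less than $1/k$, on which $\Phi$ is as small as we like. In each such ball choose $k$ disjoint closed balls. On a closed ball with center $a$, replace $\Phi$ by $\eta(z-a)$ with $\eta>0$ small. Interpolate continuously, with small values, in the rest of the open ball. In this way we keep
$$\|\Phi(z)-q(L_z)\|_{L_z-L_z}\le\eps\qquad\hbox{on }D.$$
By Lemma \ref{sym}(i), the only affine maps between the bodies $L_z$ are the identity maps. So Lemma \ref{ext}(ii) gives $p$ with $\dist(p,q)\le\eps$ and $\Psi_p=\Phi$ on $D$. By (\ref{KK}) and Lemma \ref{deep}, $Z_p(C)\subset D$. Thus $(p,C)\in\mathcal O_k$. Since $Z_p(C)$ is nonempty, $(p,C)\in\mathcal O_k$ implies that it has at least $k$ points. This proves (i), and it shows that $\mathcal O_k$ is dense in $\mathcal P\times\K$.
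\par
If $(p,C)$ lies in all $\mathcal O_k$, then $Z_p(C)$ is nonempty, compact and totally disconnected, and it has no isolated point. So it is a Cantor set. As $\K$ has a countable base, (ii) follows from the Kuratowski--Ulam theorem \cite{Ox}. $\Box$

\section{Examples.}\label{example}

\noindent{\bf Quadrilaterals.}
Let $C\subset\R^2$ be a quadrilateral with $H(C)$ trivial. It is a projective image of the square, so $G(C)$ is dihedral of order $8$. The four axes of the square become the two diagonals of $C$ and the two lines that join their crossing point to the intersection points of opposite sides (possibly at infinity). These lines cut $\inte(C)$ into eight open triangles, whose union is $S(C)$ and which $G(C)$ permutes simply transitively. By Theorem \ref{T2}, the centroid, the Santal\'o point, the John point, the L\"owner point and $c(C)$ all lie in the same triangle. The values of the points with a dual fill this triangle.
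\par
The same body shows that, when $G(C)\neq H(C)$, a compact, $H(C)$-invariant, separated set that meets $\Sigma(C)$ need not be of the form $Z_p(C)$. Let $B\subset\Sigma(C)$ be a closed disc with center $z_0$, and let $\gamma\in G(C)$ be different from the identity. The set $Z=\{z_0\}\cup\gamma(\partial B)$ has all these properties. Suppose that $Z=Z_p(C)$, and let $A$ be an automorphism of $\L=\L(C)$ that induces $\gamma$. For $z\in\partial B$, the vector $p_{\L^*}(\hat z)=A^\top p_{\L^*}(A\hat z)$ is a positive multiple of $A^\top e$, which is not parallel to $e$. By (\ref{dict}), $\Psi_p$ is nonzero and has constant direction on $\partial B$, so its degree on $B$ is $0$. But $z_0$ is its only zero in $\Sigma(C)$. This contradicts (\ref{deg}).

\medskip
\noindent{\bf Homogeneous bodies.}
The projectively homogeneous bodies are the sections of the homogeneous cones studied by Vinberg \cite{Vi}. In the plane they are the triangles and the ellipses. By Theorem \ref{T4}(iii), uniqueness fails for every other planar body and a dense set of proper $p$.
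\par
For $n\ge3$, let $C$ be a cone over an $(n-1)$-dimensional Euclidean ball. Then $\L(C)$ is linearly isomorphic to the product of a half-line and a Lorentz cone. This product is homogeneous and equal to its dual, so every $C^z$ is an affine image of $C$. The apex of $C$ is fixed by $H(C)$. By Lemma \ref{ext}(i) there is $p\in\P$ such that $p(K)\in K$ for all $K$ and $p(C)$ is the apex. Then $p(C^z)\in\partial C^z$, and $p(C^z)\neq z$ for all $z\in\inte(C)$. So in Theorem \ref{T1}, properness cannot be weakened to $p(K)\in K$.

\medskip
\noindent{\bf The join of a cube and an octahedron.}
The hypothesis on $C$ in Theorem \ref{T3} cannot be omitted. Let
$$\L=\L([-1,1]^3)\times\L([-1,1]^3)^*\subset\R^8,\qquad u=(0,0,0,1),\qquad\xi=(u,u).$$
The $7$-dimensional body $C=\L[\xi]$ is the convex hull of a cube and an octahedron that lie in skew affine subspaces. A vertex of the cube lies on $9$ edges of $C$, and a vertex of the octahedron on $12$. So $H(C)$ is the product of the symmetry groups of the two polytopes, and $\Fix H(C)$ is the line through their centers. By Proposition \ref{trans}, $\Sigma(C)$ is a nonempty open interval of this line.
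\par
Let $p$ be self-dual. Then $p_\L(\xi)=(au,bu)$ with $a,b>0$ and $a+b=1$. Exchanging the two factors in (\ref{equiv}) gives $p_{\L^*}(\xi)=(bu,au)$. Dilating them by $1/a$ and $1/b$ gives
$$p_{\L^*}\big((au,bu)\big)=\Big(\frac ba\,u,\ \frac ab\,u\Big).$$
By (\ref{dual}) this equals $\xi$, so $a=b$. Thus all self-dual points have the same value at $C$, although the points with a dual fill an interval.

\end{document}
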